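\documentclass{elsarticle}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Bounding isomorphism numbers of \\ isoclinic $F$-crystals using a stable lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xiao bounded the isomorphism number $n_M$ of an isoclinic $F$-crystal $(M,\varphi)$ over an algebraically closed field in terms of its Newton slope $\lambda$ and its Hodge slopes $e_1,\dots,e_r$. We give a short proof of this theorem which assumes only the Dieudonn\'e--Manin classification. It consists of a pigeonhole argument, which places $M$ near a lattice stable under the normalized Frobenius, and the solution of one semilinear equation. The proof yields the sharper inequality $n_M\le\sum_j|e_j-\lambda|$, which also implies Xiao's later bound for isosimple $F$-crystals.
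\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A $p$-divisible group over $k$ can be recovered up to isomorphism from its $p^n$-torsion once $n$ is large, and the least such $n$ is its isomorphism number. The notion extends to $F$-crystals, and Xiao \cite{Xiao:computing} gave an explicit upper bound for it when the $F$-crystal is isoclinic. The purpose of this paper is to prove that bound, in a sharper form, by elementary algebra over a discrete valuation ring. We begin with the definitions.

Write $W$ for the Witt ring of $k$, $K_0$ for $W[1/p]$, and $\sigma$ for their Frobenius automorphism. An \emph{$F$-crystal} $(M,\varphi)$ of rank $r\ge1$ consists of a free $W$-module $M$ of rank $r$ and an injective $\sigma$-linear map $\varphi\colon M\to M$. Its \emph{Hodge slopes} $e_1\le\dots\le e_r$ are the exponents of the elementary divisors $p^{e_j}$ of $\varphi(M)$ in $M$. For $i\ge0$, the \emph{Hodge number} $h_i$ counts the indices $j$ with $e_j=i$. We call $(M,\varphi)$ \emph{isoclinic} of Newton slope $\lambda$ if $M[1/p]$ is a direct sum of copies of the simple $F$-isocrystal $E_\lambda$; see Subsection \ref{subsection:notations}.

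\begin{definition}
The \emph{isomorphism number} $n_M$ is the least integer $n\ge0$ such that $(M,g\varphi)\cong(M,\varphi)$ whenever $g\in\GL(M)$ and $g-1\in p^n\End(M)$.
\end{definition}

Vasiu proved that $n_M$ is finite \cite[Main Theorem A]{Vasiu:CBP}, and later that it is at most another invariant, the level torsion \cite[Main Theorem A]{Vasiu:reconstructing}. For $p$-divisible groups of codimension $c>0$ and dimension $d>0$, Lau, Nicole and Vasiu obtained the optimal bound $\lfloor 2cd/(c+d)\rfloor$ by specializing from groups of $a$-number at most one \cite[Corollary 1.4]{LNV}. For isoclinic $F$-crystals, the closest earlier work follows two approaches:
\begin{itemize}
\item Level torsion. The proof in \cite{Xiao:computing} starts from Vasiu's inequality and expresses the level torsion through the Hodge slopes of all the iterates of $\varphi$. It bounds these by applying Katz's sharp slope estimate \cite[Section 1.5]{Katz} to $M$ and to a twist of its dual.
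\item Minimal heights. If a minimal $F$-crystal embeds in $M$ with cokernel killed by $p^q$, then $n_M\le2q+1$. The exponent $q$ is bounded in \cite[Theorem 1.5]{LNV} for $p$-divisible groups, and in \cite{Xiao:minimal} for isosimple $F$-crystals. Already for isoclinic $p$-divisible groups, the result can exceed the bound of \cite{Xiao:computing} by one.
\end{itemize}

We prove the following statement, whose second inequality is \cite[Theorem 1.2]{Xiao:computing}.

\begin{theorem}\label{theorem:main}
For every isoclinic $F$-crystal $(M,\varphi)$ over $k$ with Newton slope $\lambda$ and Hodge slopes $e_1\le\dots\le e_r$, we have
\begin{equation}\label{equation:main}
n_M\le\lfloor\Delta\rfloor,\qquad\text{where}\quad\Delta:=\sum_{j=1}^r|e_j-\lambda|.
\end{equation}
In particular, if $e_1=0$ and $e_r=e$, then
\begin{equation}\label{equation:xiao}
n_M\le\Big\lfloor e\sum_{i>\lambda}h_i+\Big(\sum_{i<\lambda}h_i-\sum_{i>\lambda}h_i\Big)\lambda\Big\rfloor.
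\end{equation}
\end{theorem}

The proof is in Section \ref{section:proof}. It uses no level torsion, slope estimate, duality or minimal $F$-crystals. We adjoin an $r$-th root of $p$ and enlarge $M$ to the smallest lattice $N$ stable under $p^{-\lambda}\varphi$. A pigeonhole argument (Lemma \ref{lemma:pigeonhole}) shows that $p^{\Delta/2}$ kills the quotient of the two lattices. We then solve for an isomorphism among the endomorphisms of $N$. Passing from $M$ to $N$ and back costs the factor $p^{\Delta/2}$ twice, which gives \eqref{equation:main}. Section \ref{section:applications} records some consequences.

Several of these ideas are borrowed. Adjoining a root of $p$ to handle a fractional slope, and saturating a lattice under a normalized Frobenius, are classical; see \cite{Katz,Zink}. A qualitative bound on the distance to a stable norm, for all reductive groups, is due to Rapoport and Zink \cite{RZ}. The plan of moving to a better lattice at the price of twice the distance is that of the second approach above; see also \cite{NV,VW}. Our module $I$ is a simple substitute for the level module of \cite{Vasiu:reconstructing}. What appears to be new is the use of Lemma \ref{lemma:pigeonhole} to measure the distance, and the resulting inequality \eqref{equation:main}.

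\section{Preliminaries}

\subsection{Notations}\label{subsection:notations}

An \emph{$F$-isocrystal} is a finite-dimensional $K_0$-vector space with a $\sigma$-linear bijection $\varphi$. For $\lambda=a/b$ in lowest terms with $b>0$, let $E_\lambda$ be the $F$-isocrystal with basis $v,\varphi(v),\dots,\varphi^{b-1}(v)$ and relation $\varphi^b(v)=p^av$. The Dieudonn\'e--Manin classification \cite[Chapter 2, Section 4]{Manin} states that every $F$-isocrystal over $k$ is a direct sum of such objects. If $(M,\varphi)$ is isoclinic of rank $r$ and Newton slope $\lambda$, then $b$ divides $r$. So $r\lambda$ is an integer, and $M[1/p]$ has a basis of vectors $u$ with $\varphi^r(u)=p^{r\lambda}u$.

Given $r$, put $R:=W[\pi]/(\pi^r-p)$. This is a discrete valuation ring with uniformizer $\pi$. We extend $\sigma$ to an automorphism of $R$ by setting $\sigma(\pi)=\pi$. A \emph{lattice} in a finite-dimensional $R[1/p]$-vector space is a finitely generated $R$-submodule that spans it.

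\subsection{Unit-root $F$-crystals}

The next lemma is classical. We include a proof for completeness.

\begin{lemma}\label{lemma:unitroot}
Let $\theta$ be a $\sigma$-linear bijection of a free $W$-module $P$ of finite rank. Then $P$ has a basis of vectors fixed by $\theta$, and $1-\theta\colon P\to P$ is surjective.
\end{lemma}
\begin{proof}
The map $1-\sigma\colon W\to W$ is surjective modulo $p$, hence surjective by completeness. So it is enough to find the basis, which we do by induction on the rank. If $P\ne0$, the classification gives $v\in P\setminus pP$ with $\theta^b(v)=p^av$, where $b>0$ is prime to $a$. As $\theta$ preserves $P\setminus pP$, we have $a=0$ and $b=1$. Lift a fixed basis of $P/Wv$ to $P$. Each lift $w$ satisfies $\theta(w)=w+(z-\sigma(z))v$ for some $z\in W$, and then $w+zv$ is fixed. These vectors and $v$ form the required basis.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

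When a module is saturated under an operator, the length gained in the first step bounds the exponent of everything gained.

\begin{lemma}\label{lemma:pigeonhole}
Let $\psi$ be a $\sigma$-linear endomorphism of a finitely generated $R$-module $N$, and let $L$ be a submodule with $N=\sum_{q\ge0}\psi^q(L)$. If $(L+\psi(L))/L$ has finite length $t$, then $\pi^tN\subset L$.
\end{lemma}
\begin{proof}
The modules $L_i:=L+(\psi(L)\cap\pi^iN)$ for $i\ge0$ form a decreasing chain between $L+\psi(L)$ and $L$. Hence $L_i=L_{i+1}$ for some $i\le t$. Put $Q:=\{x\in N\mid\pi^ix\in L\}$. For $x\in Q$ we have
\[
\pi^i\psi(x)\in\psi(L)\cap\pi^iN\subset L_i=L_{i+1}\subset L+\pi^{i+1}N,
\]
so $\psi(x)\in Q+\pi N$. Thus $Q+\pi N$ is stable under $\psi$. It contains $L$, so it equals $N$. By Nakayama's lemma $Q=N$, that is, $\pi^iN\subset L$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{theorem:main}}]
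If $0\le e_j\le e$ for all $j$, then
\[
\Delta\le\lambda\sum_{i<\lambda}h_i+(e-\lambda)\sum_{i>\lambda}h_i,
\]
so \eqref{equation:xiao} follows from \eqref{equation:main}. To prove \eqref{equation:main}, put $n:=\lfloor\Delta\rfloor$ and take $g\in\GL(M)$ with $g-1\in p^n\End(M)$. If $\Delta=0$, then $p^{-\lambda}\varphi$ and $p^{-\lambda}g\varphi$ are bijections of $M$. Each fixes a basis by Lemma \ref{lemma:unitroot}, so $(M,g\varphi)\cong(M,\varphi)$. From now on let $\Delta>0$.

\smallskip
\emph{Step 1: a stable lattice near $M$.} Put $L:=M\otimes_WR$, and let $\psi:=\pi^{-r\lambda}(\varphi\otimes\sigma)$ act on $L[1/p]$. As $M$ is isoclinic, $\psi^r$ fixes a basis of $L[1/p]$. The $\psi$-orbits of the basis vectors are finite, so they span a lattice $\Lambda$ with $\psi(\Lambda)=\Lambda$. After scaling $\Lambda$ by a power of $p$, we may assume that $L\subset\Lambda$. Then
\[
N:=\sum_{q\ge0}\psi^q(L)\subset\Lambda
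\]
is a lattice. Since $\psi$ preserves colengths in $\Lambda$, the inclusion $\psi(N)\subset N$ is an equality.

Choose a basis $w_1,\dots,w_r$ of $M$ such that the $p^{e_j}w_j$ form a basis of $\varphi(M)$. Then the $\pi^{r(e_j-\lambda)}w_j$ form a basis of $\psi(L)$. The lattices $L$ and $\psi(L)$ have the same colength in $\Lambda$, hence the same colength $t$ in $L+\psi(L)$. Reading off these two colengths gives
\begin{equation}\label{equation:length}
t=r\sum_{e_j<\lambda}(\lambda-e_j)=r\sum_{e_j>\lambda}(e_j-\lambda)=r\Delta/2.
\end{equation}
By Lemma \ref{lemma:pigeonhole} we have $\pi^tN\subset L\subset N$. Therefore, inside $\End(L[1/p])$,
\begin{equation}\label{equation:compare}
\pi^t\End(L)\subset\End(N)\subset\pi^{-t}\End(L).
\end{equation}

\smallskip
\emph{Step 2: the isomorphism.} By \eqref{equation:length} we have $e_1<\lambda<e_r$, so $\Delta\ge e_r-e_1\ge1$. Hence $2n\ge n+1>\Delta$, and the integer $rn-t$ is positive. Consider the $W$-module
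\[
I:=\End(M[1/p])\cap\pi^{rn-t}\End(N).
\]
The first inclusion of \eqref{equation:compare} shows that $g-1\in I$; in particular $g(N)=N$. The second shows that the matrix entries of any $x\in I$ in the basis $w_1,\dots,w_r$ have $p$-adic valuation at least $(rn-2t)/r=n-\Delta>-1$. These entries lie in $K_0$, hence in $W$. Thus $I\subset\End(M)$, and $I$ is free of finite rank.

Because $g(N)=\psi(N)=N$, the formula
\[
\theta(x):=g\varphi x\varphi^{-1}=g\psi x\psi^{-1}
\]
defines a $\sigma$-linear bijection of $I$. By Lemma \ref{lemma:unitroot} there is $x\in I$ with $x-\theta(x)=g-1$. For $h:=1+x\in\End(M)$, this equation reads $h=g\varphi h\varphi^{-1}$. Computing in a basis of $N$ gives $\det h\equiv1\bmod\pi$, so $h\in\GL(M)$. As $h\varphi=g\varphi h$, the map $h$ is an isomorphism from $(M,\varphi)$ to $(M,g\varphi)$.
\end{proof}

\section{Applications}\label{section:applications}

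We first recover the isoclinic case of the bound in \cite[Corollary 1.4]{LNV}, as was done in \cite[Corollary 3.5]{Xiao:computing}.

\begin{corollary}
The Dieudonn\'e module $(M,\varphi)$ of an isoclinic $p$-divisible group of codimension $c$ and dimension $d$ satisfies $n_M\le\lfloor2cd/(c+d)\rfloor$.
\end{corollary}
\begin{proof}
There are $c$ Hodge slopes equal to $0$ and $d$ equal to $1$, and $\lambda=d/(c+d)$. So $\Delta=c\lambda+d(1-\lambda)=2cd/(c+d)$.
\end{proof}

The next inequality is \cite[Theorem 1.3]{Xiao:minimal} when $M[1/p]$ is simple. That hypothesis can be dropped.

\begin{corollary}
Suppose that $(M,\varphi)$ is isoclinic of rank $r$, with Newton slope $\lambda=s/r$ and largest Hodge slope $e>0$. Then
\[
n_M\le2\max\Big\{\big\lfloor(r-\lceil s/e\rceil)\lambda\big\rfloor,\ \big\lfloor\lfloor s/e\rfloor(e-\lambda)\big\rfloor\Big\}+1.
\]
\end{corollary}
\begin{proof}
We may assume that $\Delta>0$. Let $l$ be the number of indices $j$ with $e_j>\lambda$. By \eqref{equation:length}, both $(r-l)\lambda$ and $l(e-\lambda)$ are upper bounds for $\Delta/2$. Either $l\ge\lceil s/e\rceil$ or $l\le\lfloor s/e\rfloor$, so $\lfloor\Delta/2\rfloor$ is at most the displayed maximum. Finally, $n_M\le\lfloor\Delta\rfloor\le2\lfloor\Delta/2\rfloor+1$.
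\end{proof}

\begin{example}
For an isoclinic $F$-crystal with Hodge slopes $0,1,5$ we have $\lambda=2$. Inequality \eqref{equation:xiao} gives $n_M\le7$, while \eqref{equation:main} gives $n_M\le2+1+3=6$. The latter bound is stated in \cite[Example 3.7]{Xiao:computing}, where the supporting computation is left out.
\end{example}

\begin{remark}
If $\lambda$ is a median of $e_1,\dots,e_r$, then $\Delta=\sum_{j\le r/2}(e_{r+1-j}-e_j)$. By \cite[Proposition 5.8]{Xiao:computing} and its proof, this number is the isomorphism number of a cyclic, hence isoclinic, $F$-crystal with these Hodge slopes. So \eqref{equation:main} is optimal for such Hodge slopes. We do not claim that it is optimal for all of them.
\end{remark}

\end{document}
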